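\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newcommand{\LP}{\textup{\textsc{lp}}}
\newcommand{\IP}{\textup{\textsc{ip}}}

\begin{document}

\title{A Simple $16$-Approximation Algorithm for\\
Reordering Buffer Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reordering buffer management (RBM) asks to permute a sequence of $n$
colored items, using a buffer of size $k$, so that the output changes
color as rarely as possible. Avigdor-Elgrabli and Rabani (SODA 2013)
proved that any solution to a linear programming relaxation of RBM can
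be rounded, deterministically and in polynomial time, at the loss of a
constant factor.

We give a short, self-contained proof of their theorem, and lower their
constant from about $135$ to $16$. If the fractional solution costs
$z$, then $O(z)$ linear equations suffice to keep the buffer from
overflowing. A basic solution to these equations has $O(z)$ nonzero
coordinates, so all of them can be rounded up. The proof needs no
charging scheme, no case analysis of the buffer's contents, and no
randomness.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and motivation.}
An instance of reordering buffer management (RBM) consists of a buffer
size $k$ and items $1,\dots,n$, where item $i$ has color $c(i)$ and
arrives at time $i$. The first $k$ items fill the buffer. In each time
slot $j=k+1,\dots,k+n$ we must output one item $i\le j$ that has not
been output before. The cost is the number of maximal monochromatic
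runs in the output, that is, the number of color changes, counting the
choice of the first color. R\"acke, Sohler, and
Westermann~\cite{RSW02} proposed the problem as a model for a machine,
such as a paint shop, that pays a setup cost between jobs of different
types and has little room to set jobs aside.

\paragraph{Our results.}
We reprove the main theorem of Avigdor-Elgrabli and
Rabani~\cite{AR13}: any feasible solution to the relaxation
of~\cite{AR10} can be turned, in deterministic polynomial time, into an
integral solution that costs at most a constant times as much. Our
constant is $16$.

Given a fractional solution of cost $z$, we cut time into $T\le 2z$
phases. Consider the volume that the fractional solution has removed by
the end of a phase. One part of it comes from items that arrived during
that phase. Three evictions make up for this part: the most frequent
color of the phase, the second most frequent, and the most frequent
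again. The other part comes from older items, and we make up for it by
evicting colors between phases. Here it does not matter which items are
removed, but only how many, so there is just one requirement per phase.
Once $O(z)$ of these evictions are fixed greedily, the requirements can
be written as $O(z)$ linear equations. We take a basic solution and
perform every eviction in its support.

\paragraph{Previous work.}
RBM is NP-hard~\cite{CMSS12,AKM12}. The first approximation guarantees
came from online algorithms~\cite{RSW02,EW05,AR10,ACER11} and reached
$O(\sqrt{\log k})$. The first constant, just under $135$, is due
to~\cite{AR13}. That algorithm chooses among five cases by comparing
its buffer with the fractional buffer, and the core of its analysis is
a scheme that charges evictions to the past fractional cost of other
colors. We know of two other constant factor roundings, both
randomized. One is an online relative of~\cite{AR13}, used in the
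$O(\log\log k)$-competitive algorithm of~\cite{AR13b}. The other was
found independently by Im and Moseley~\cite{IM14}; its ratio of about
$66$ is the best earlier bound that we are aware of.

Several of our ingredients are borrowed. From~\cite{AR13} we take
phases defined by increments of the fractional cost, the use of the
most frequent color arriving in a phase, and the view of a fractional
solution as a packing of monochromatic sequences, which lies behind
Proposition~\ref{pr: mass}. Evicting a color whenever it has
accumulated enough fractional weight is standard, and was applied to
RBM by Chan et al.~\cite{CMSS12}. Rounding up a basic solution, at an
additive loss of one per coverage requirement, is also a known device.
The closest uses we know are in colorful $k$-center~\cite{BIPV19} and
colorful vertex cover~\cite{BBB23}, and Claim~\ref{cl: sparse} is an
analogue for intervals of the additive guarantee in~\cite{BBB23}. Our
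contribution is the reduction of RBM to one coverage requirement per
phase, which makes the additive loss affordable. The only outside
result that the proof uses is the textbook fact on basic solutions
stated in the next section.

\section{The Algorithm}

We begin with the relaxation of~\cite{AR10,AR13}. Let $C$ be the set of
colors in the input. Let $\nu(i)$ be the first item after $i$ of color
$c(i)$, with $\nu(i)=k+n+2$ if there is none. There is a variable
$x_{i,j}$ for every item $i$ and slot $j$ with
$\max\{i,k+1\}\le j\le k+n$. It is the fraction of $i$ removed at time
$j$; for all other pairs we set $x_{i,j}=0$. Call a pair $(i,j)$
\emph{paid} if $\nu(i)>j+1$, so that the next item of this color comes
too late for the next slot. The program $\LP$ minimizes
\[
z(x)=\sum_{(i,j)\text{ paid}} x_{i,j}
\]
over all $x\ge 0$ that satisfy
\begin{align}
\textstyle\sum_j x_{i,j}&=1 && \text{for } 1\le i\le n,
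  \label{cons: item}\\
\textstyle\sum_i x_{i,j}&=1 && \text{for } k+1\le j\le k+n,
  \label{cons: slot}\\
x_{\nu(i),j+1}&\ge x_{i,j} && \text{whenever } \nu(i)\le j+1\le k+n.
  \label{cons: order}
\end{align}
The program $\IP$ requires in addition that $x$ be a $0$-$1$ vector.

We fill the output slots from left to right. The \emph{clock} is the
first unfilled slot $j$, initially $k+1$. An item $i$ is \emph{waiting}
if $i\le j$ and $i$ has not been removed. To \emph{evict} a color $c$,
we repeat the following as long as some item of color $c$ is waiting:
remove the earliest such item, put it in slot $j$, and advance the
clock. An eviction may be empty. We record two facts; the second holds
because exactly $j-k-1$ items have been removed, all of them from among
$1,\dots,j$.
\begin{itemize}
\item[(E1)] Right after $c$ is evicted, no item of color $c$ is
waiting.
\item[(E2)] While the clock is at most $n$, exactly $k+1$ items are
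waiting.
\end{itemize}

\begin{proposition}\label{pr: evictions}
If a list of $m$ evictions removes all the items, then the incidence
vector $\bar x$ of its output is feasible for $\IP$, and the cost of
the output is $z(\bar x)\le m$.
\end{proposition}

\begin{proof}
Constraints~\eqref{cons: item} and~\eqref{cons: slot} are clear. Each
color is removed in input order. Hence, after an eviction puts $i$ in
slot $j$, it puts $\nu(i)$ in slot $j+1$ if $\nu(i)\le j+1$, and it
stops otherwise. This gives~\eqref{cons: order}, and shows that
$z(\bar x)$ counts the nonempty evictions. By (E1), these are the
maximal runs of the output.
\end{proof}

The following is the main theorem of~\cite{AR13}, with a smaller
constant.

\begin{theorem}\label{thm: main}
From any feasible solution $x$ of $\LP$ one can compute, in
deterministic polynomial time, a feasible solution $\bar x$ of $\IP$
with $z(\bar x)\le 16\cdot z(x)$.
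\end{theorem}

\begin{corollary}\label{cor: main}
RBM can be approximated within a factor of $16$ in deterministic
polynomial time.
\end{corollary}

\begin{proof}
Let the runs of an optimal output have colors $c_1,\dots,c_m$, and
evict these colors in order. Then the first $r$ evictions remove all
the items of the first $r$ runs. Otherwise, take the least $r$ for
which this fails, and the first item $i$ of the optimal output that is
not removed by the first $r$ evictions. It has color $c_r$. All the
items that precede it in the optimal output have been removed, so the
clock has reached the slot of $i$ in that output. Thus $i$ is waiting,
contrary to (E1). By Proposition~\ref{pr: evictions}, the optimum of
$\LP$ is therefore at most $m$. Now solve $\LP$ and apply
Theorem~\ref{thm: main}.
\end{proof}

For the rest of the paper, fix a feasible $x$ and write $z=z(x)$. All
intervals are intervals of integers. For an interval $J$ of times, let
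\[
x_i(J)=\sum_{j\in J}x_{i,j},\qquad
\mu_c(J)=\max_{i:\,c(i)=c}x_i(J),\qquad
y(J)=\sum_{(i,j)\text{ paid},\ j\in J}x_{i,j}.
\]
So $\mu_c(J)$ is the largest fraction of a single item of color $c$
that $x$ removes during $J$, and $y(J)$ is the cost of $x$ during $J$.

\begin{definition}[Phases]
Put $t_0=0$. As long as $t_{q-1}<n$, let $t_q$ be the least $t>t_{q-1}$
such that $y((t_{q-1},t])\ge\frac12$ or $t=n$. Let $T$ be the index
with $t_T=n$, and put $t_{T+1}=k+n$. For $1\le q\le T+1$, \emph{phase}
$q$ is the interval $P_q=(t_{q-1},t_q]$.

For $q\le T$, let $A_q$ and $B_q$ be the largest and second largest
color classes among the items that arrive during $P_q$, with ties
broken arbitrarily, and let $a_q$ and $b_q$ be their colors. If only
one color arrives, put $B_q=\emptyset$ and $b_q=a_q$.
\end{definition}

\begin{definition}[Points and windows]
A \emph{point} is a pair $(c,q)\in C\times[1,T]$. Its \emph{weight} is
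\[
f(c,q)=\mu_c(P_q\cup P_{q+1}).
\]
For an item $i\in P_p$ and for $p\le q\le T$, the \emph{window}
$W_{i,q}$ is the set $\{(c(i),r):\ p\le r\le q\}$.
\end{definition}

The point $(c,q)$ stands for evicting $c$ between phases $q$ and $q+1$.
The window $W_{i,q}$ lists the opportunities to remove $i$ in this way
before phase $q+1$. We order the points by color, and within a color by
phase, so that every window consists of consecutive points. For a
function $g$ on points and a set $W$ of points, $g(W)$ denotes the sum
of $g$ over $W$.

Recall that if a rational system of $r$ linear equations has a
nonnegative solution, then it has a nonnegative \emph{basic} solution,
in which at most $r$ coordinates are nonzero, and such a solution can
be found in deterministic polynomial time (see~\cite{Sch86}). The
algorithm has three steps.

\begin{enumerate}
\item\label{st: mark}
\emph{Mark.} Scan the points in order, keeping a running sum of their
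weights. Whenever a point brings the sum to $1$ or more, mark that
point and reset the sum to $0$. Call a maximal set of consecutive
unmarked points a \emph{gap}. Let $U_q$ be the set of items $i\le t_q$
for which $W_{i,q}$ contains no marked point.

\item\label{st: sparsify}
\emph{Sparsify.} Find a nonnegative basic solution $g$ to the following
system, which has one variable for each unmarked point and is solved by
$f$:
\begin{align}
g(G)&=f(G) && \text{for every gap } G,\label{eq: gap}\\
\sum_{i\in U_q}g(W_{i,q})&=\sum_{i\in U_q}f(W_{i,q})
  && \text{for } q=1,\dots,T.\label{eq: cover}
\end{align}
Let $S$ consist of the marked points and the points where $g>0$.

\item\label{st: evict}
\emph{Evict.} For $q=1,\dots,T$, perform \emph{round} $q$: evict $a_q$,
then $b_q$, then $a_q$ again, and then every color $c$ with
$(c,q)\in S$, in any order.
\end{enumerate}

\section{Analysis}

We need one property of the fractional solution. Its proof is the only
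place where we use the fact that $x$
satisfies~\eqref{cons: order}.

\begin{proposition}\label{pr: mass}
For every interval $J=[s,t]\subseteq[1,k+n]$, we have
$\sum_{c\in C}\mu_c(J)\le 1+y([s,t-1])$.
\end{proposition}

\begin{proof}
Call a pair $(i,j)$ with $j\in J$ \emph{terminal} if it is paid or
$j=t$. By~\eqref{cons: slot}, the sum of $x$ over the terminal pairs is
at most $1+y([s,t-1])$. It therefore suffices to show, for every item
$i$, that $x_i(J)$ is at most the sum of $x$ over the terminal pairs of
color $c(i)$.

For each $j\in J$, start at $(i,j)$ and apply the move
$(i',j')\mapsto(\nu(i'),j'+1)$ until the pair is terminal. A move keeps
the color, and by~\eqref{cons: order} it does not decrease $x$.
Different values of $j$ lead to different terminal pairs, because the
final item determines the number of moves, and the final slot then
determines $j$. Summing over $j\in J$ gives the bound.
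\end{proof}

Let $F$ be the total weight of all the points. For $1\le q\le T$, let
$H_q$ be the set of items $i\le t_q$ whose window $W_{i,q}$ meets $S$,
and let $H_0=\emptyset$. The first claim says that $S$ is small, and
yet keeps pace with $x$ on the items of earlier phases.

\begin{claim}\label{cl: sparse}
We have $|S|\le 2F+T+1$, and for $q=0,1,\dots,T$,
\[
|H_q|\ \ge\ \sum_{i\le t_q}x_i([1,t_{q+1}]).
\]
\end{claim}

\begin{proof}
Each mark uses up weight at least $1$, so there are at most $F$ marked
points and at most $F+1$ gaps. The system in step~\ref{st: sparsify}
thus has at most $F+1+T$ equations, which bounds the size of the
support of $g$. This proves the bound on $|S|$.

The second inequality is trivial for $q=0$, so let $q\ge 1$. An item
$i\le t_q$ outside $U_q$ belongs to $H_q$, and contributes at most $1$
to the right side. Now let $i\in U_q$. Its window lies in a gap, and
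every gap has weight less than $1$, so $g(W_{i,q})<1$
by~\eqref{eq: gap}. Moreover, $g(W_{i,q})=0$ unless $i\in H_q$. Hence,
by~\eqref{eq: cover},
\[
|H_q\cap U_q|\ \ge\ \sum_{i\in U_q}g(W_{i,q})
\ =\ \sum_{i\in U_q}f(W_{i,q}).
\]
Finally, if $i\in P_p$, then $x$ removes no part of $i$ before phase
$p$, so
\[
f(W_{i,q})\ \ge\ \sum_{r=p}^{q}x_i(P_r\cup P_{r+1})
\ \ge\ x_i([1,t_{q+1}]).\qedhere
\]
\end{proof}

The second claim adds the items of the current phase.

\begin{claim}\label{cl: volume}
For $q=1,\dots,T$, we have
$t_q-k\le |H_{q-1}|+|A_q|+\frac12|B_q|$.
\end{claim}

\begin{proof}
By~\eqref{cons: slot}, $t_q-k\le\sum_{i\le t_q}x_i([1,t_q])$. The items
$i\le t_{q-1}$ contribute at most $|H_{q-1}|$ to this sum, by
Claim~\ref{cl: sparse}. For the remaining items, note that
$y((t_{q-1},t_q-1])<\frac12$ by the choice of $t_q$, so
Proposition~\ref{pr: mass} gives $\sum_c\mu_c(P_q)\le\frac32$. Put
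$\theta=\mu_{a_q}(P_q)\le 1$. Every color other than $a_q$ has at most
$|B_q|$ items in $P_q$, and $|B_q|\le|A_q|$. Therefore
\[
\sum_{i\in P_q}x_i([1,t_q])=\sum_{i\in P_q}x_i(P_q)
\ \le\ \theta\,|A_q|+\left(\tfrac32-\theta\right)|B_q|
\ \le\ |A_q|+\tfrac12|B_q|.\qedhere
\]
\end{proof}

It follows that three evictions carry the algorithm across a phase.

\begin{lemma}\label{lm: progress}
For $q=1,\dots,T$, the clock exceeds $t_q$ after the first three
evictions of round $q$, and all the items of $H_q$ have been removed by
the end of round $q$.
\end{lemma}

\begin{proof}
We use induction on $q$. When round $q$ begins, all of $H_{q-1}$ has
been removed (for $q=1$ this set is empty). Suppose that the clock is
still at most $t_q$ after the third eviction. Consider the two moments
right after the first eviction and right after the third. At both
moments, the waiting items all lie in $[1,t_q]$, none of them is in
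$H_{q-1}$, and by (E1) none of them is in $A_q$. No item of $B_q$ is
waiting at both moments, because $b_q$ is evicted in between. So at one
of the two moments, at least half of the items of $B_q$ are not
waiting. The sets $H_{q-1}$, $A_q$, and $B_q$ are disjoint subsets of
$[1,t_q]$, so by Claim~\ref{cl: volume} the number of items waiting at
that moment is at most
\[
t_q-|H_{q-1}|-|A_q|-\tfrac12|B_q|\ \le\ k.
\]
As $t_q\le n$, this contradicts (E2), and proves the first assertion.

Now let $i\in H_q$. Then $(c(i),r)\in S$ for some $r\le q$ with
$i\le t_r$. By the first assertion for round $r$, that round evicts
$c(i)$ when the clock already exceeds $t_r$. By (E1), $i$ has been
removed when this eviction ends.
\end{proof}

It remains to count the evictions.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
There are at most $n^2$ points, so the algorithm runs in deterministic
polynomial time. Since $t_T=n$ and $t_{T+1}=k+n$,
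Claim~\ref{cl: sparse} and~\eqref{cons: item} give $|H_T|=n$. By
Lemma~\ref{lm: progress}, the algorithm removes all the items. By
Proposition~\ref{pr: evictions}, its output is a feasible solution
$\bar x$ of $\IP$ with $z(\bar x)\le 3T+|S|$.

Every pair $(n,j)$ is paid, so $y([n,k+n])\ge 1$. The phases
$P_1,\dots,P_{T-1}$ end before time $n$, and each costs at least
$\frac12$. Hence $\frac12(T-1)+1\le z$, that is, $T\le 2z-1$. Also, by
Proposition~\ref{pr: mass},
\[
F=\sum_{q=1}^{T}\sum_{c\in C}\mu_c(P_q\cup P_{q+1})
\ \le\ \sum_{q=1}^{T}\bigl(1+y(P_q)+y(P_{q+1})\bigr)\ \le\ T+2z.
\]
With the bound on $|S|$ from Claim~\ref{cl: sparse}, we conclude that
\[
z(\bar x)\ \le\ 3T+(2F+T+1)\ \le\ 6T+4z+1\ \le\ 16z-5.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm: main} bounds the integrality gap of $\LP$ by $16$,
and we have no reason to think that this is tight. Two features of the
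problem are essential to step~\ref{st: sparsify}. The basic solution
depends on all the phases at once, so the rounding is offline and does
not replace the online rounding of~\cite{AR13b}. Also, we control the
size of its support, but not which colors appear in it, so the argument
gives no constant factor when the cost of a color change depends on the
color. It would be interesting to know whether a stronger relaxation
allows a similar argument for such costs.

\end{document}
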